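\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hmu}{\hat{\mu}^N}
\newcommand{\hnu}{\hat{\nu}^N}

\begin{document}

\title[Concentration on sample path space]
{An elementary proof of concentration on sample path space for mean field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bolley's Gaussian deviation bound for the empirical measure of the
trajectories of diffusing particles in mean field interaction, with the same assumptions and the
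same condition on the number of particles. The Wasserstein distance is bounded by the largest of
finitely many empirical means, and a union bound concludes. The proof needs no transportation
inequality, concentration around the mean, H\"older norm or stochastic calculus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When many diffusing particles interact through a mean field, their empirical measure is close to
the law of a single nonlinear process. We are concerned here with non-asymptotic bounds on the
probability that the two differ by more than a given $\eps$.

Bounds of order $e^{-KN\eps^2}$, where $N$ is the number of particles, were obtained by
F.~Malrieu \cite{Mal01} for one Lipschitz observable at a given time, and by F.~Bolley,
A.~Guillin and C.~Villani \cite{BGV07} for all such observables at once. F.~Bolley \cite{Bol10}
then reached the level of the {\bf trajectories}. He couples the particles with independent
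nonlinear processes, shows that the H\"older norm of these has a square-exponential moment, and
truncates their law to a H\"older ball. He then covers the set of probability measures on this
ball, and combines Sanov's argument with a transportation inequality.

\medskip

The treatment of independent variables has since been simplified. E.~Boissard \cite{Boi11}
first shows that the Wasserstein distance concentrates around its mean, by tensorizing a
transportation inequality. He then estimates this mean, using for the Wiener measure either
H\"older balls or Gaussian isoperimetry and small ball probabilities. Together with a coupling
argument, this is the shortest earlier route to Bolley's theorem that we know of. The first
stage can also be carried out with unbounded versions of McDiarmid's inequality
\cite{Kon14,Lei20}, and the second is developed in \cite{BLG14,Lei20}. Transportation
inequalities are applied directly to particle systems in \cite{DLR20}. Recently X.~He and
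F.~Yuan \cite{HY26} found the sharp order of the mean for general It\^o processes, with deviation
bounds based on truncation and bounded differences, or on a transportation inequality.

\medskip

In this note both stages are replaced by one deterministic inequality, namely \eqref{key} below.
It bounds the distance by an approximation error plus the largest of finitely many centered
empirical means, {\it whose test functions are all dominated by three times the norm}. Chernoff's
bound for real variables then applies to each of them with the same constant, and nothing has to
be truncated. The approximation error enters only through its expectation, for which plain
rounding of the Brownian path on a grid is good enough.

The next section states the results and gives the origin of each ingredient. The three sections
after it contain the complete proof.

\section{Statement of the results}

\subsection{Notation and definitions}

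Let $(E,\|\cdot\|)$ be a separable Banach space and $\PP_1(E)$ the set of its Borel probability
measures with a finite first moment. The {\bf Wasserstein distance} on $\PP_1(E)$ is
\[
W_1(m,m') := \inf_{\pi} \iint \|z-z'\| \, d\pi(z,z'),
\]
the infimum being taken over all couplings $\pi$ of $m$ and $m'$. We write $S\sharp m$ for the
image of $m$ by a map $S$. For a finite set $F \subset E$ we denote its cardinality by $|F|$, and
we let $d(z,F) := \min_{y \in F}\|z-y\|$.

The path space is $\CC := \CC([0,T],\rr^d)$ with the norm $\|z\| := \sup_{t \leq T}|z(t)|$. The
marginal at time $t$ of a measure $m$ on $\CC$ is denoted by $m_t$.

\subsection{A deviation inequality for empirical measures}

Let $Z^1,\dots,Z^N$ be independent variables in $E$ with common law $\nu$, and let
$\hnu := \frac1N\sum_{i=1}^N \delta_{Z^i}$.

\begin{theorem}\label{thmiid}
Assume that $\int e^{\|z\|^2/\sigma^2}\,d\nu(z) \leq 2$ for some $\sigma>0$. Let $F$ be a finite
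subset of $E$ containing $0$, and let $e(F) := \int d(z,F)\,d\nu(z)$. Then, for all $N \geq 1$
and $u>0$,
\[
\pp\big[ W_1(\nu,\hnu) > 2\,e(F)+u \big] \leq 2^{|F|} \exp\Big(-\frac{N u^2}{144\,\sigma^2}\Big).
\]
\end{theorem}

The closest earlier statement is Boissard's bound in terms of a finitely supported approximation
of $\nu$, which is derived in \cite{Boi11} from a transportation inequality. Projecting both
measures on a finite set is a standard way of estimating $\ee\,W_1(\nu,\hnu)$, see
\cite{BLG14,HY26}. We also borrow the comparison of $W_1$ with a weighted total variation
\cite[Theorem 6.15]{Vil09}, and the union bound over signs from the proof of the
Bretagnolle-Huber-Carol inequality for multinomial vectors \cite[Proposition A.6.6]{VW96}. The
simplification comes from the way these are combined: the weights and the projection error are put
into the same test functions.

\subsection{The particle system}

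Let $V$ and $W$ be twice differentiable functions on $\rr^d$ with bounded Hessian matrices, and
let $L$ be the sum of the Lipschitz constants of $\nabla V$ and $\nabla W$. Let $\mu_0$ be a
probability measure on $\rr^d$ such that
\begin{equation}\label{moment}
A_0 := \int_{\rr^d} e^{a_0|x|^2}\,d\mu_0(x) < +\infty \qquad \text{for some } a_0>0.
\end{equation}
The particles solve
\begin{equation}\label{particles}
dX^i_t = \sqrt2\,dB^i_t - \nabla V(X^i_t)\,dt - \frac1N\sum_{j=1}^N \nabla W(X^i_t-X^j_t)\,dt,
\qquad 1 \leq i \leq N,
\end{equation}
where the initial positions $X^i_0$ have law $\mu_0$, the $B^i$ are standard Brownian motions in
$\rr^d$, and all these data are independent. The nonlinear process solves
\begin{equation}\label{nonlinear}
dY_t = \sqrt2\,dB_t - \nabla V(Y_t)\,dt - \nabla W * \mu_t(Y_t)\,dt,
\end{equation}
where $Y_0$ has law $\mu_0$ and is independent of the Brownian motion $B$, and where $\mu$ is the
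law of $Y$ on $\CC$. As in \cite{Bol10}, we take for granted the classical fact that both
equations have a unique solution, with continuous paths and $\ee\|Y\|^2<+\infty$ (see
\cite{Mel96}). The empirical measure of the trajectories is
$\hmu := \frac1N\sum_{i=1}^N\delta_{X^i}$.

The following is the main theorem of \cite{Bol10} (Theorem 2 in the arXiv version).

\begin{theorem}[Bolley]\label{thmmain}
Under the above assumptions, for every $T \geq 0$ and $\alpha \in (0,1/2)$ there are positive
constants $K$ and $N_0$ such that
\[
\pp\big[W_1(\mu,\hmu)>\eps\big] \leq e^{-KN\eps^2}
\]
whenever $\eps>0$ and $N \geq N_0\,\eps^{-2}\exp(N_0\,\eps^{-1/\alpha})$.
\end{theorem}

In our proof $K$ depends only on $d,T,L,a_0$ and $A_0$, while $N_0$ also depends on $\alpha$. The
symmetry of $W$, assumed in \cite{Bol10}, plays no role. The auxiliary theorem of \cite{Bol10} on
independent paths and the distances $W_p$ is neither used nor reproved. We suppose $T>0$ from now
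on, since the case $T=0$ follows from the case $T=1$ by projection at time $0$.

We shall apply Theorem \ref{thmiid} to the driving paths
\begin{equation}\label{inputs}
Z^i := X^i_0+\sqrt2\,B^i, \qquad 1 \leq i \leq N,
\end{equation}
which are independent copies of $Z := Y_0+\sqrt2\,B$. This spares us any regularity or
exponential moment estimate on the solutions. The reduction to the driving paths is due to
H.~Tanaka \cite{Tan84}, and was brought to light and extended by M.~Coghi, J.-D.~Deuschel,
P.~Friz and M.~Maurelli \cite{CDFM20}. Its proof is a Gronwall estimate in the manner of
R.~Dobrushin \cite{Dob79}, which we include. For $F$ we take polygonal lines with vertices on a
grid, as in classical metric entropy computations \cite{KT59} and in the appendix of the arXiv
version of \cite{Bol10}, but here it is enough to count all of them.

\medskip

The {\bf plan of the paper} is as follows. Theorem \ref{thmiid} is proved in Section
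\ref{seciid}, and Tanaka's reduction in Section \ref{seccoupling}. In Section \ref{secgrid} we
construct the set $F$ and obtain Theorem \ref{thmmain}.

\section{A union bound for independent variables}\label{seciid}

This section contains the proof of Theorem \ref{thmiid}.

\medskip

{\bf Step 1. Reduction to finitely many test functions.}
Let $q(z)$ be the point of $F$ nearest to $z$, ties being broken by a fixed ordering of $F$, so
that $q$ is a Borel map. Let $r(z) := \|z-q(z)\| = d(z,F)$. Since $0 \in F$, we have
$r(z) \leq \|z\|$, and therefore $\|q(z)\| \leq 2\|z\|$.

Moving each $z$ to $q(z)$ shows that $W_1(m,q\sharp m) \leq \int r\,dm$ for any $m \in \PP_1(E)$.
To couple $q\sharp\nu$ with $q\sharp\hnu$, leave their common mass in place and couple the
remainders in any way, bounding the cost $\|y-y'\|$ by $\|y\|+\|y'\|$. By the triangle inequality,
\[
W_1(\nu,\hnu) \leq \int r\,d\nu + \int r\,d\hnu
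+ \sum_{y \in F} \|y\|\,\big|(\hnu-\nu)[q=y]\big|.
\]
The first two terms add up to $2\,e(F)+\int r\,d(\hnu-\nu)$. Writing each absolute value as a
maximum over a sign $s(y)$, we get
\begin{equation}\label{key}
W_1(\nu,\hnu) \leq 2\,e(F) + \max_{s \in \{-1,1\}^F} \int f_s\,d(\hnu-\nu),
\qquad f_s(z) := r(z)+s(q(z))\,\|q(z)\|.
\end{equation}
These $2^{|F|}$ functions are deterministic and satisfy $|f_s(z)| \leq 3\|z\|$.

\medskip

{\bf Step 2. Chernoff's bound.}
Let $f$ be one of the $f_s$. We bound its Laplace transform by the usual symmetrization (as in
\cite{DGW04}, for instance). Let $Z,Z'$ be independent with law $\nu$, and set
$\xi := f(Z)-f(Z')$ and $\tau := 6\sigma$. Then $\xi^2/\tau^2$ is at most the average of
$\|Z\|^2/\sigma^2$ and $\|Z'\|^2/\sigma^2$. Hence $\ee\,e^{\xi^2/\tau^2} \leq 2$ by convexity,
and in particular $\ee\,\xi^{2k} \leq 2\,k!\,\tau^{2k}$. Jensen's inequality, the symmetry of
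$\xi$ and the bound $(2k)! \geq 2\,(k!)^2$ for $k \geq 1$ give, for all $\lambda>0$,
\[
\ee\,e^{\lambda(f(Z)-\ee f(Z))} \leq \ee\,e^{\lambda\xi}
= 1+\sum_{k \geq 1}\frac{\lambda^{2k}\,\ee\,\xi^{2k}}{(2k)!} \leq e^{\lambda^2\tau^2}.
\]
By independence and Markov's inequality, with $\lambda = u/(2\tau^2)$,
\[
\pp\Big[\int f\,d(\hnu-\nu)>u\Big] \leq e^{N(\lambda^2\tau^2-\lambda u)}
= \exp\Big(-\frac{Nu^2}{144\,\sigma^2}\Big).
\]
In view of \eqref{key}, summing this bound over $s$ proves Theorem \ref{thmiid}. \hfill$\Box$

\section{Coupling through the driving paths}\label{seccoupling}

From now on $E=\CC$, the measure $\nu$ is the law of $Z=Y_0+\sqrt2\,B$, and $\hnu$ is the
empirical measure of the paths \eqref{inputs}.

\begin{proposition}[Tanaka]\label{propcoupling}
Almost surely, $W_1(\mu,\hmu) \leq e^{2LT}\,W_1(\nu,\hnu)$.
\end{proposition}

\begin{proof}
For $x \in \rr^d$ and $\rho \in \PP_1(\rr^d)$, let $b(x,\rho) := -\nabla V(x)-\nabla W*\rho(x)$.
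Integrating against any coupling of $\rho$ and $\rho'$, we see that
\begin{equation}\label{lip}
|b(x,\rho)-b(x',\rho')| \leq L\,\big(|x-x'|+W_1(\rho,\rho')\big).
\end{equation}
Given $m \in \PP_1(\CC)$ and $z \in \CC$, the Cauchy-Lipschitz theorem shows that the equation
\[
x(t) = z(t)+\int_0^t b(x(s),m_s)\,ds, \qquad 0 \leq t \leq T,
\]
has a unique solution $x = S_m(z)$ in $\CC$, which depends continuously on $z$. Equations
\eqref{nonlinear} and \eqref{particles} say that $Y=S_\mu(Z)$ and $X^i=S_{\hmu}(Z^i)$. Thus
$\mu=S_\mu\sharp\nu$ and $\hmu=S_{\hmu}\sharp\hnu$.

Fix a realization of the particle system and a coupling $\pi$ of $\nu$ and $\hnu$. Under
$d\pi(z,z')$, the paths $x:=S_\mu(z)$ and $x':=S_{\hmu}(z')$ have laws $\mu$ and $\hmu$. So the
function
\[
D(t) := \iint \sup_{s \leq t}|x(s)-x'(s)|\,d\pi(z,z')
\]
is bounded, and satisfies $W_1(\mu_t,\hmu_t) \leq D(t)$ and $W_1(\mu,\hmu) \leq D(T)$.
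Subtracting the equations for $x$ and $x'$ and using \eqref{lip}, we find
\[
D(t) \leq \iint\|z-z'\|\,d\pi(z,z')+2L\int_0^t D(s)\,ds.
\]
It remains to apply Gronwall's lemma and to take the infimum over $\pi$.
\end{proof}

\section{Approximation on a grid}\label{secgrid}

For $n \geq 1$, let $t_k := kT/n$ for $0 \leq k \leq n$, and let
$G_n := (n^{-1}\zz\cap[-n,n])^d$. Let $F_n$ be the set of paths which are affine on each interval
$[t_k,t_{k+1}]$ and take values in $G_n$ at the times $t_k$. It contains $0$, and
\begin{equation}\label{count}
|F_n| = (2n^2+1)^{d(n+1)}.
\end{equation}

\begin{proposition}\label{propgrid}
There is $\sigma>0$, depending only on $d,T,a_0$ and $A_0$, such that
$\ee\,e^{\|Z\|^2/\sigma^2} \leq 2$. Moreover, for each $\beta \in (0,1/2)$ there is $C>0$,
depending only on $\beta,d,T$ and $\sigma$, such that $e(F_n) \leq C\,n^{-\beta}$ for all
$n \geq 1$.
\end{proposition}

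Before proving this we complete the {\it proof of Theorem \ref{thmmain}}. Let
$\beta \in (\alpha,1/2)$, and set
\[
\kappa := e^{2LT}, \qquad K := \frac{1}{1152\,\kappa^2\sigma^2}\,, \qquad
n := \big\lceil (4\,C\kappa/\eps)^{1/\beta} \big\rceil,
\]
so that $2\,e(F_n) \leq \eps/(2\kappa)$. Proposition \ref{propcoupling} and Theorem \ref{thmiid},
with $u=\eps/(2\kappa)$, give
\begin{equation}\label{allN}
\pp\big[W_1(\mu,\hmu)>\eps\big] \leq \pp\big[W_1(\nu,\hnu)>\eps/\kappa\big]
\leq \exp\big(|F_n|-2KN\eps^2\big)
\end{equation}
for all $\eps>0$ and $N \geq 1$. Since $\beta/\alpha>1$, it follows from \eqref{count} that
\[
\ln|F_n| \leq C_1\,n^{\beta/\alpha} \leq C_2\,(1+\eps^{-1/\alpha})
\]
for some constants $C_1,C_2$ independent of $\eps$. Let $N_0 := \max(C_2,e^{C_2}/K)$. If
$N \geq N_0\,\eps^{-2}\exp(N_0\,\eps^{-1/\alpha})$, then $|F_n| \leq KN\eps^2$, and the
right-hand side of \eqref{allN} is at most $e^{-KN\eps^2}$. \hfill$\Box$

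\begin{proof}[Proof of Proposition \ref{propgrid}]
{\bf Step 1. The moment.} The reflection principle, applied to each coordinate, gives
$\pp[\|B\|>v] \leq 2d\,e^{-v^2/(2dT)}$ for $v>0$. Let $a := \min(a_0/2,\,1/(16\,dT))$. Since
$\|Z\|^2 \leq 2|Y_0|^2+4\|B\|^2$, independence and \eqref{moment} yield
\[
\ee\,e^{a\|Z\|^2} \leq A := A_0\;\ee\,e^{\|B\|^2/(4dT)} < +\infty.
\]
Choose $\theta \in (0,1]$ such that $A^\theta \leq 2$. By Jensen's inequality we can take
$\sigma^2 = 1/(\theta a)$. As $1+v \leq e^v$, we also have $\ee\|Z\|^2 \leq \sigma^2$.

\medskip

{\bf Step 2. Rounding.} Every $y \in \rr^d$ lies within distance $(\sqrt d+|y|^2)/n$ of $G_n$:
round its coordinates if $|y| \leq n$, and use the point $0$ otherwise. Let $g \in F_n$ be such
that each $g(t_k)$ is a point of $G_n$ nearest to $Z_{t_k}$, and let
\[
\omega_k := \sup_{t_k \leq t \leq t_{k+1}}|Z_t-Z_{t_k}|, \qquad 0 \leq k<n.
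\]
For $t \in [t_k,t_{k+1}]$, the point $Z_t$ is within $2\,\omega_k$ of both $Z_{t_k}$ and
$Z_{t_{k+1}}$, and $g(t)$ is a convex combination of $g(t_k)$ and $g(t_{k+1})$. Therefore
\[
d(Z,F_n) \leq \|Z-g\| \leq 2\max_k\omega_k+\frac{\sqrt d+\|Z\|^2}{n}\,.
\]
By Brownian scaling, each $\omega_k$ has the law of $\sqrt{2/n}\,\|B\|$. With $p>2$ defined by
$1/p=1/2-\beta$, this gives
\[
\ee\max_k\omega_k \leq \Big(\sum_k \ee\,\omega_k^p\Big)^{1/p}
= \sqrt2\,\big(\ee\|B\|^p\big)^{1/p}\,n^{-\beta}.
\]
The claim follows with $C := 2\sqrt2\,(\ee\|B\|^p)^{1/p}+\sqrt d+\sigma^2$.
\end{proof}

\begin{remark}
The drift was used only through \eqref{lip}, so its gradient structure is irrelevant. The
restriction $\alpha<1/2$ comes only from the choice of the sets $F_n$. Finer constructions
provide sets $F$ of at most $M$ paths with $e(F)=O((\ln M)^{-1/2})$; see \cite{DS06} for
Brownian motion, and \cite{HY26} for a class of processes which includes $Z$. With these sets,
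enlarged by the path $0$, the same computation gives $\alpha=1/2$, though the argument is then no
longer self-contained.
\end{remark}

\end{document}
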